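# Height gaps in torsion fields without hypotheses on the Galois image

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $X$ denotes $\mathbb G_m$ or an abelian variety over a number field. On $\mathbb G_m$ put $\|P\|=h(P)$, the Weil height. On an abelian variety put $\|P\|=\hat h(P)^{1/2}$, where $\hat h$ is the Néron–Tate height of a symmetric ample line bundle.

For $F\subset\overline{\mathbb Q}$, the group $X(F)$ has **property (B)** if $\|P\|$ is bounded below by a positive constant on its non-torsion points. The field $F$ has (B) if $\mathbb G_m(F)$ does. We say that $F$ has **property (B⁺)** if $X(F')$ has (B) for every finite extension $F'/F$ and every $X$ defined over $F'$.

Let $K$ be a number field and $v$ a finite place. For an algebraic extension $L/K$, put $d_v(L)=\sup_{w\mid v}[L_w:K_v]$. Let $K^{tv}$ be the maximal extension of $K$ in which $v$ splits completely.

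Extending a conjecture of David, Plessis [Pl, Conjecture 1.8] conjectured that for every abelian variety $A/K$, both $L(A_{\rm tors})$ and $A(L(A_{\rm tors}))$ have (B) whenever some $d_v(L)$ is finite.

### Previous results

Property (B) is known for $K^{\rm ab}$ [AD, AZ] and for abelian varieties over $K^{\rm ab}$ [BS]. The multiplicative part of Plessis's conjecture for CM abelian varieties follows from [ADZ].

For elliptic curves, Habegger [Ha] proved the conjecture when $K=L=\mathbb Q$, and Frey [Fr] extended its multiplicative part to Galois extensions $L/\mathbb Q$ of finite exponent. Plessis [Pl, Theorem 1.6] considered $E/K$, a finite Galois extension $L/K$, and a place $v\mid p$ such that:

- **(a)** $E$ has supersingular reduction at $v$, and $j_E\not\equiv0,1728 \pmod v$;
- **(b)** the image of $\operatorname{Gal}(L(E[p])/L)$ contains $\mathrm{SL}_2(\mathbb F_p)$;
- **(c)** $p>\max\{3,2d_v(L)\}$;
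- **(d)** $K_v\subset\mathbb Q_{p^2}$.

He proved (B) for $LK^{tv}(E_{\rm tors})$, with an explicit constant smaller than $p^{-4p^2d_v(L)}$. He also proved it for the points of $E$ over this field, provided that $v$ is unramified in $L$ and the image in (b) is $\mathrm{GL}_2(\mathbb F_p)$. Sahu [Sa] treated elliptic curves over number fields with a real embedding.

More recent work concerns the Weil height on fields cut out by Galois representations; see the survey [Te].

- Conti and Terracini [CT] proved (B) for $p$-adic Lie extensions satisfying a total ramification condition, a normal closure condition and a central element condition. This covers $K(E[p^\infty])$ when $p$ is odd, the representation mod $p$ is surjective, and a local representation above $p$ is absolutely irreducible. The criterion was extended in [CPT] and applied to radical extensions in [CDPT].
- For the adelic representation of a newform, (B) is known if $a_p=0$ at a suitable prime with large residual image [AT, Pi]. It is also known for certain forms with rational coefficients that are supercuspidal at an odd prime [CPT].

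### New results

**Theorem 1.** *Let $A/K$ be an abelian variety of any dimension with potentially good supersingular reduction at a finite place $v$. Let $L/K$ be algebraic with $d_v(L)<\infty$. Then $LK^{\rm ab}(A_{\rm tors})$ has (B⁺).*

*More generally, it suffices that, over a finite extension of $K$, the variety $A$ has good reduction at a place above $v$ and the Frobenius endomorphism of the reduction lifts to $\operatorname{End}(A)\otimes\mathbb Q$.*

This proves both parts of Plessis's conjecture at every potentially supersingular place. For elliptic curves it removes (b), (c), (d), the condition on $j_E$, and the extra assumptions in the Néron–Tate case. The abelian variety carrying the height need not be related to $A$, and may have bad reduction at $v$.

For example, [Pl, Remark 1.7] singles out the curve $iy^2=x^3+(i-2)x^2+x$ over $\mathbb Q(i)$ as out of reach. Its $j$-invariant is $2^{14}/(i-4)$, which reduces to the supersingular value $0$ at $1+i$. So Theorem 1 applies to it.

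For finitely many primes, no supersingular place is needed.

**Theorem 2.** *Let $N\ge2$, and let $L/K$ be algebraic with $d_v(L)<\infty$ for all $v\mid N$. Let $A/K$ be a product of elliptic curves, or any abelian variety satisfying the Mumford–Tate conjecture. Then $LK^{\rm ab}(A[N^\infty])$ has (B⁺). For products of elliptic curves, one such place $v$ above each prime factor of $N$ suffices.*

**Theorem 3.** *Let $f$ be a cuspidal newform of weight at least $2$, with arbitrary level, character and Hecke field.*

1. *The field cut out by finitely many of the representations $\rho_{f,\lambda}$ has (B⁺).*
2. *Suppose that $f$ is supercuspidal at some prime $p$, or that $a_p(f)=0$ for some $p$ not dividing the level. Then the field cut out by all the $\rho_{f,\lambda}$ has (B⁺).*

Part 1 proves the $\lambda$-adic part of the conjecture of Amoroso and Terracini, stated as part (a) of the conjecture in [Te, §3.1].

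We also improve Plessis's explicit constant, under weaker hypotheses.

**Theorem 4.** *Let $E/K$ and $v\mid p$ satisfy (a) and (d), with $p\ge5$. Let $L/K$ be Galois, possibly infinite, with $d=d_v(L)<p$. Put $\kappa=[K:\mathbb Q]$. Every $\alpha\in L(E_{\rm tors})^\times$ that is not a root of unity satisfies*
$$h(\alpha)\ge\frac{(\log p)^2}{45\,\kappa^2\,p^{2d+9}\log(p\kappa)}.$$

For the field $\mathbb Q^{t19}(E_{\rm tors})$ of [Pl, Remark 1.7], this gives $5.6\cdot10^{-16}$ in place of $2.6\cdot10^{-2072}$.

We do not prove the conjectures of David and Plessis in full. For instance, the full torsion field of a non-CM elliptic curve is covered only when the curve has a potentially supersingular place. The constants in Theorems 1–3 are not made explicit.

### Method

Treating Frobenius and ramification separately goes back to [AD, AZ]. Amplifying congruences by powers of $p$ appears in [ADZ], the use of centralizers in [Ha], and the use of Sen's theorem in [CT].

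There are two new steps. First, we descend along the subgroup whose Lie algebra is spanned by inertia, which removes the hypotheses on the Galois image. Second, Lemma 3.3 removes the Kummer obstruction to descent at bounded cost in height, without any central element.

## 2. Preliminaries

Let $F/K$ be Galois with group $G$ and Haar probability measure $dg$. For a place $w$ of $F$ above $v\mid p$, normalize $|p|_w=p^{-1}$. Write $D_w\supset I_w\supset I_w^+$ for the decomposition, inertia and wild inertia groups. For $\alpha\in F^\times$,
$$h(\alpha^{-1})=h(\alpha)\ge\frac1{[K:\mathbb Q]}\int_G\log^+|g\alpha|_w\,dg.\tag{1}$$

We take $X$ and its line bundle to be defined over $K$, and write $X$ additively until §6. The function $\|\cdot\|$ is a Galois-invariant seminorm vanishing exactly on torsion points. We will often use the following observation.

**(2)** If $R\in\mathbb Z[x]$ vanishes at no root of unity, $g\in G$, and $P\in X(F)$ is non-torsion, then $R(g)P$ is non-torsion.

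Indeed, $g^nP=P$ for some $n\geq 1$, and the ideal $(R,x^n-1)$ contains a nonzero integer.

Call $X$ *split at $v$* if it is $\mathbb G_m$, or has semistable reduction with split toric part. After a finite extension of $K$, this holds at all finite places. In that case let $\mathcal X/\mathcal O_{K_v}$ be $\mathbb G_m$, respectively the identity component of the Néron model.

For $0<r<1$, let $X_w(r)\subset X(\overline{K_v})$ be the group of points of the formal group of $\mathcal X$ whose parameters have absolute value at most $r$. We embed $F$ in $\overline{K_v}$ using $w$. Then
$$pX_w(r)\subset X_w(\max\{r/p,r^2\}),$$
and $X_w(r)$ is torsion-free for $r<1/p$. In particular, the torsion subgroup of each $X_w(r)$ has finite exponent.

**Lemma 2.1.** *Let $X$ be split at $v$, and fix $r<1$ and $\delta>0$. There is $\varepsilon>0$ with the following property. If $Q\in X(F)$ is non-torsion and $gQ\in X_w(r)$ for a set of $g$ of measure at least $\delta$, then $\|Q\|\ge\varepsilon$.*

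*Proof.* Embed $X$ in projective space over $K$ with the origin at $(1:0:\dots:0)$. For $\mathbb G_m$ use $x\mapsto(1:x-1)$, and otherwise use the cube of the line bundle. Put $t_i=x_i/x_0$. There is $C>0$ such that:

- $h(t_i(P))\le C$ whenever $\|P\|\le1$ and $x_0(P)\neq0$;
- for all small $r'$, every nonzero $P\in X_w(r')$ has $x_0(P)\ne0$ and $0<\max_i|t_i(P)|_w\le Cr'$.

Choose such an $r'$ with $\delta\log(1/(Cr'))>C[K:\mathbb Q]$. Then choose $m$ with $p^mX_w(r)\subset X_w(r')$. Some $t_i(p^mQ)$ is defined and nonzero. Applying (1) to its inverse gives $h(t_i(p^mQ))>C$. Hence $\|Q\|>p^{-m}$. ∎

**Lemma 2.2.** *Let $X$ be split at $v$. Suppose $F/K$ is unramified at $v$ and its Frobenius $\phi$ is central in $G$. Then $X(F)$ has (B). Moreover, $R(\phi)X(F)_{\rm tors}=0$ for some $R\in\mathbb Z[x]$ vanishing at no root of unity.*

*Proof.* Let $q$ be the cardinality of the residue field of $K_v$, and $r$ the absolute value of a uniformizer.

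If $X$ is an abelian variety, put $R_1=m(x-q)\chi(x)$. Here $m$ is the order of the geometric component group, and $\chi$ is the characteristic polynomial of Frobenius on the abelian part of the special fibre. The roots of $R_1$ have absolute value $q$ or $\sqrt q$. By the Néron mapping property, $R_1(\phi)P\in X_w(r)$ for all $P\in X(F)$.

If $X=\mathbb G_m$, put $R_1=x-q$. Then $R_1(\phi)P\in X_w(r)$ whenever $P$ is a $w$-unit.

Let $P$ be non-torsion. In the multiplicative case, if $gP$ is a non-unit on a set of measure at least $1/2$, then (1) gives $h(P)\ge\log(1/r)/(4[K:\mathbb Q])$. In all other cases, the non-torsion point $Q=R_1(\phi)P$ satisfies
$$gQ=R_1(\phi)gP\in X_w(r)$$
on a set of measure at least $1/2$. Lemma 2.1 bounds $\|Q\|$ from below, and hence also $\|P\|$.

Finally, $R_1(\phi)X(F)_{\rm tors}\subset X_w(r)_{\rm tors}$. So we can take for $R$ a nonzero integer multiple of $R_1$. ∎

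**Lemma 2.3.** *Let $X$ be split at $v$, and let $k/K_v$ be finite Galois. Suppose $\sigma\in\operatorname{Gal}(k/K_v)$ satisfies $|\sigma x-x|\le r|x|$ for all $x\in k$, where $r<1$. Then $\sigma P-P\in X_w(r)$ for all $P\in X(k)$.*

*Proof.* This is clear for $\mathbb G_m$. For an abelian variety we use Raynaud's uniformization [BL, §1]. It provides an extension $\mathcal E$ of an abelian scheme $\mathcal B$ by a split torus $\mathbb G_m^s$ over $\mathcal O_{K_v}$, and a Galois-equivariant exact sequence
$$0\to\mathbb Z^s\to\mathcal E(\overline{K_v})\to X(\overline{K_v})\to0.$$
The action on $\mathbb Z^s$ is trivial. The uniformization identifies the formal completions of $\mathcal E$ and $\mathcal X$ along their special fibres.

Since $H^1(k,\mathbb Z^s)=0$, the point $P$ lifts to $\mathcal E(k)$. Also $\mathcal E(\mathcal O_k)$ surjects onto $\mathcal B(\mathcal O_k)=\mathcal B(k)$. Thus $\mathcal E(k)$ is generated by $(k^\times)^s$ and $\mathcal E(\mathcal O_k)$. By hypothesis, $\sigma-1$ maps both subgroups into the kernel of reduction modulo the ideal $\{x:|x|\le r\}$. ∎

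**Lemma 2.4.** *Let $k_1$ be a complete discretely valued field with algebraically closed residue field of characteristic $p$, and with uniformizer $\varpi$. Let $k_2/k_1$ have finite degree $m$ prime to $p$. Let $\sigma$ be an isometric automorphism of $k_2$ of $p$-power order, trivial on the residue field. Then*
$$|\sigma x-x|\le|\sigma\varpi/\varpi-1|\,|x|\qquad(x\in k_2).$$

*Proof.* The field $k_2$ has a uniformizer $\varpi'$ with $\varpi'^m=\varpi$. The residue of $\sigma\varpi'/\varpi'$ has $p$-power order, so it equals $1$. As $p\nmid m$, we get $|\sigma\varpi'/\varpi'-1|=|\sigma\varpi/\varpi-1|$. Now expand $x$ in powers of $\varpi'$ with Teichmüller coefficients, which $\sigma$ fixes. ∎

## 3. A descent theorem

We use the standard theory of uniform pro-$p$ groups [DDMS, Chapters 4 and 9]. If $U$ is uniform of dimension $t$, with Lie lattice $\mathcal L$, put
$$U_n=\{u^{p^n}:u\in U\}=\exp(p^n\mathcal L).$$
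This is a characteristic subgroup of index $p^{tn}$, topologically generated by $t$ elements. For $n\ge2c$, the logarithm induces a group isomorphism
$$U_{n-c}/U_n\simeq p^{n-c}\mathcal L/p^n\mathcal L.\tag{3}$$

**Definition.** Let $U$ be a closed normal subgroup of $G=\operatorname{Gal}(F/K)$ that is uniform pro-$p$. A place $w\mid p$ of $F$ is *admissible* if $U\cap I_w^+$ is open in $I_w^+$. We call $U$ *inertial* if $\operatorname{Lie}U$ is spanned by the subspaces $\operatorname{Lie}(U\cap I_w^+)$ with $w$ admissible.

Put $T=X(F)_{\rm tors}$ and $\Lambda=X(F)/T$.

**Theorem 3.1.** *Let $U$ be inertial. There are $n_0$ and $\varepsilon>0$ such that every $x\in\Lambda$ with $\|x\|<\varepsilon$ is fixed by $U_{n_0}$.*

We may replace $K$ by a finite extension $K'$, $F$ by $FK'$, and $U$ by a suitable $U_m$. So assume that $X$ is split at all finite places.

**Lemma 3.2.** *Let $w$ be admissible and $c\ge1$. There is $r<1$ such that, for all large $n$,*
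$$\sigma P-P\in X_w(r)\qquad\text{for all }\sigma\in I_w^+\cap U_{n-c}\text{ and }P\in X(F^{U_n}).$$

*Proof.* Put $H=U\cap I_w^+$ and $H_n=H\cap U_n$. We may assume $H\neq1$. For large $n$ we have $H_n=\exp(p^n(\mathcal L\cap\operatorname{Lie}H))$, so these groups form a Lie filtration of $H$.

Let $\breve k$ be the completed maximal unramified extension of $K_v$, so that $\operatorname{Gal}(F\breve k/\breve k)=I_w$. By Schur–Zassenhaus, $I_w=I_w^+\rtimes C$ with $C$ of order prime to $p$. The group $\mathrm{GL}(\mathcal L)$ has an open pro-$p$ subgroup, so an open subgroup $C'\subset C$ centralizes $U$. Then $H\times C'$ is open in $I_w$.

Let $k$ and $k_n$ be the fixed fields of $H\times C'$ and $H_n\times C'$. The extension $\bigcup k_n$ of $k$ is totally ramified with group $H$. Let $e$ be the absolute ramification index of $k$. Sen's theorem ([Se]; see [CPT, §2] for perfect residue fields) gives $b>0$ such that the upper ramification groups satisfy
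$$H^{ne+b}\subset H_n\subset H^{ne-b}\qquad\text{for all large }n.$$

Put $y=(n-c)e-b$ and $c'=c+\lceil(2b+1)/e\rceil$. Then $\sigma\in H^y$ and $H^{y-1}\subset H_{n-c'}$. For $\bar H=H/H_n$, the Herbrand function therefore satisfies
$$\psi_{k_n/k}(y)=\int_0^y[\bar H:\bar H^z]\,dz\ge[\bar H:\bar H^{y-1}]\ge|\bar H|\,p^{-tc'}.$$

The image of $\sigma$ lies in the lower ramification group of index $\psi_{k_n/k}(y)$, and $k_n$ has absolute ramification index $e|\bar H|$. Hence a uniformizer $\varpi$ of $k_n$ satisfies
$$|\sigma\varpi/\varpi-1|\le r:=p^{-1/(ep^{tc'})}.$$

Every $x\in F^{U_n}$ is fixed by $H_n\times C''$ for some open $C''\subset C'$. So it lies in a $\sigma$-stable extension of $k_n$ of degree prime to $p$. Lemma 2.4 gives $|\sigma x-x|_w\le r|x|_w$. Now apply Lemma 2.3 to the completion at $w$ of the Galois closure of $K(P)/K$. ∎

A class in $\Lambda$ fixed by $U_n$ need not come from a point fixed by $U_n$. The next lemma deals with this obstruction. Let $\Lambda_n$ be the image of $X(F^{U_n})$ in $\Lambda$.

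**Lemma 3.3.** *The following holds for all large $n$. If $x\in\Lambda$ is fixed by $U_n$ but not by $U_{n-1}$, there is $x'\in\Lambda_n$, not fixed by $U_{n-1}$, with $\|x'\|\le2p\|x\|$.*

*Proof.* The cohomology sequence of $0\to T\to X(F)\to\Lambda\to0$ gives
$$\Lambda^{U_n}/\Lambda_n\hookrightarrow H^1(U_n,T)=H^1(U_n,T[p^\infty]).$$
A continuous cocycle is determined by its values on $t$ topological generators. So the left side is a subquotient of $(\mathbb Q_p/\mathbb Z_p)^a$, where $a=2t\dim X$. In particular, each of its finite subgroups is generated by $a$ elements. Take $n$ with $(p-1)p^{n-1}>a$.

Choose $u\in U$ such that $\sigma=u^{p^{n-1}}$ moves $x$, and put $y=\sigma x-x\ne0$. Then $y\in\Lambda^{U_n}$ and
$$(1+\sigma+\dots+\sigma^{p-1})y=0.\tag{4}$$
The operator in (4) is the $p^n$-th cyclotomic polynomial evaluated at $u$. Thus $\mathbb Z[u]y$ is a cyclic module over $\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p^n$-th root of unity.

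Its image in $\Lambda^{U_n}/\Lambda_n$ is killed by a power of $p$. It is therefore isomorphic to $\mathbb Z[\zeta]/(1-\zeta)^j$ for some $j\geq0$. As an abelian group, this needs $\min\{j,(p-1)p^{n-1}\}$ generators. Hence $j<(p-1)p^{n-1}$, and the image is killed by $p$.

So $x'=py$ lies in $\Lambda_n$, and $\|x'\|\le2p\|x\|$. If $\sigma$ fixed $x'$, then (4) would give $p^2y=0$. This is impossible because $\Lambda$ is torsion-free. ∎

*Proof of Theorem 3.1.* Choose admissible places $w_1,\dots,w_t$, not necessarily distinct, and a $\mathbb Q_p$-basis $z_1,\dots,z_t\in\mathcal L$ of $\operatorname{Lie}U$, with $\exp(\mathbb Z_pz_i)\subset I_{w_i}^+$. Fix $c\ge1$ with $p^{c-1}\mathcal L\subset\sum\mathbb Z_pz_i$. Let $G_1$ be the kernel of the conjugation action of $G$ on $\mathcal L/p^c\mathcal L$. It is open in $G$.

By (3), for $n\ge2c$:

- the elements $\sigma_i=\exp(p^{n-c}z_i)$ generate, modulo $U_n$, a group containing $U_{n-1}/U_n$;
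- $G_1$ commutes with each $\sigma_i$ modulo $U_n$.

Choose $n_0\ge2c$ so that Lemma 3.3, and Lemma 3.2 for each $w_i$, apply for $n>n_0$. We may use the same $r$ for all the $w_i$.

Suppose $x\in\Lambda$ is not fixed by $U_{n_0}$. Let $n>n_0$ be minimal such that $U_n$ fixes $x$. Represent the class $x'$ of Lemma 3.3 by $P\in X(F^{U_n})$. Some $\sigma_i$ moves $x'$, so $Q=\sigma_iP-P$ is non-torsion, and $\|Q\|\le4p\|x\|$. For $g\in G_1$, Lemma 3.2 gives
$$gQ=\sigma_i(gP)-gP\in X_{w_i}(r).$$
Lemma 2.1, with $\delta=1/[G:G_1]$, bounds $\|Q\|$ from below independently of $x$ and $n$. ∎

## 4. A criterion for (B⁺)

Let $S$ be a finite set of finite places of $K$, let $v\in S$, and let $\Sigma$ be the set of residue characteristics of $S$.

For each $p\in\Sigma$, let $\rho_p$ be a continuous semisimple representation of $G_K=\operatorname{Gal}(\overline K/K)$ on a finite-dimensional $\mathbb Q_p$-vector space. Write $\Gamma_p$ for its image. The Lie algebra $\mathfrak g_p$ of $\Gamma_p$ is reductive.

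Let $\mathfrak j_p\subset\mathfrak g_p$ be the span of the $\operatorname{Lie}\rho_p(I_w)$, where $w$ runs over the places of $\overline K$ above both $S$ and $p$. It is stable under $G_K$, so it is an ideal.

**Theorem 4.1.** *Let $M/K$ be Galois. Assume that:*

- *(i) the inertia groups of $M/K$ above $S$ are finite;*
- *(ii) an open subgroup of a decomposition group of $M/K$ at $v$ is central in $\operatorname{Gal}(M/K)$;*
- *(iii) for each $p\in\Sigma$, a decomposition group at $v$ acts on $\mathfrak g_p/\mathfrak j_p$ through a finite group.*

*Then the compositum $F$ of $M$, $K^{\rm ab}$ and the fields cut out by the $\rho_p$ has (B⁺).*

Condition (iii) is automatic if $\mathfrak j_p\supset[\mathfrak g_p,\mathfrak g_p]$, since an open subgroup of $G_K$ then acts trivially on the quotient.

*Proof.* The hypotheses persist when we replace $K$ by a finite extension $K'$, $M$ by $MK'$, and $S$ by all places above it. So it suffices to prove (B) for $X(F)$, with $X$ defined over $K$ and split at all finite places. We regard $G=\operatorname{Gal}(F/K)$ as a subgroup of
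$$\operatorname{Gal}(M/K)\times\operatorname{Gal}(K^{\rm ab}/K)\times\prod_{p\in\Sigma}\Gamma_p.$$

**Step 1: inertial subgroups.** Let $C_p\subset\operatorname{Gal}(K^{\rm ab}/K)$ be generated by the wild inertia groups above $p$. By class field theory it is a finitely generated $\mathbb Z_p$-module. Hence $N_p=G\cap(C_p\times\Gamma_p)$ is a $p$-adic Lie group, normal in $G$.

Let $w$ lie above $S$ and $p$. The pro-$p$ group $I_w^+$ has finite image in $\operatorname{Gal}(M/K)$, and in $\Gamma_\ell$ for $\ell\ne p$. So $N_p\cap I_w^+$ is open in $I_w^+$.

Let $\mathfrak u_p$ be the span of the $\operatorname{Lie}(N_p\cap I_w^+)$ for these $w$. It is $G$-stable, hence an ideal of the reductive algebra $\operatorname{Lie}C_p\oplus\mathfrak g_p$, and it projects onto $\mathfrak j_p$. An ideal of a reductive algebra is the sum of a central subspace and some simple ideals. Consequently:

- $\mathfrak u_p$ is reductive, and $[\mathfrak u_p,\mathfrak u_p]=0\oplus[\mathfrak j_p,\mathfrak j_p]$;
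- $G$ acts on $\mathfrak u_p^{\rm ab}=\mathfrak u_p/[\mathfrak u_p,\mathfrak u_p]$ through a finite group.

Exponentiating a sufficiently high $p$-power multiple of a $G$-stable lattice in $\mathfrak u_p$ gives an inertial subgroup $U^{(p)}$ of $G$. Put $U=\prod_{p\in\Sigma}U^{(p)}$. By Theorem 3.1, after shrinking the $U^{(p)}$ there is $\varepsilon>0$ such that
$$x\in\Lambda,\quad\|x\|<\varepsilon\quad\Longrightarrow\quad x\in\Lambda^U.\tag{5}$$
For distinct $\ell,p\in\Sigma$, the group $U^{(\ell)}$ acts on $T[p^\infty]$ through a finite group. Shrinking again, we make these actions trivial.

**Step 2: the field $F_0=F^U$.** Let $D\subset G$ be a decomposition group at $v$. By (iii),
$$[\operatorname{Lie}\rho_p(D),\mathfrak g_p]\subset\mathfrak j_p\cap[\mathfrak g_p,\mathfrak g_p]=[\mathfrak j_p,\mathfrak j_p]\subset\operatorname{Lie}(U^{(p)}\cap\Gamma_p).$$
So in the Lie group $\Gamma_p/(U^{(p)}\cap\Gamma_p)$, an open subgroup of the image of $D$ commutes with an open subgroup of the whole group. Together with (ii), this gives open subgroups $D'\subset D$ and $G'\subset G$ with $[D',G']\subset U$.

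In particular, the image of $D$ in $G/U$ has an open abelian subgroup. Its wild inertia group is finite by Step 1. An abelian extension of a finite extension of $K_v$ has finite tame ramification index, so the whole inertia group in $G/U$ is finite.

Now take a small enough open subgroup of $G/U$, with fixed field $K'$. Then $F_0/K'$ is unramified at the place determined by $D$, its Frobenius $\phi$ is central in $\operatorname{Gal}(F_0/K')$, and $\phi$ acts trivially on every $\mathfrak u_p^{\rm ab}$.

By Lemma 2.2, $X(F_0)$ has (B). Moreover, $R(\phi)$ kills $X(F_0)_{\rm tors}$ for some $R\in\mathbb Z[x]$ vanishing at no root of unity.

**Step 3: some $mR(\phi)$, with $m\geq 1$, kills $H^1(U,T)$.** Restriction to Sylow subgroups embeds $H^1(U,T)$ equivariantly in $\bigoplus_{p\in\Sigma}H^1(U^{(p)},T[p^\infty])$. So we may fix $p$.

Let $W_0$ be the Tate module of $T[p^\infty]$, and put $W=W_0\otimes\mathbb Q_p$. Then $W/W_0$ has finite index in $T[p^\infty]$. The cohomology groups of a uniform group with coefficients in a finitely generated $\mathbb Z_p$-module are finitely generated [La]. The long exact sequences therefore show that
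$$H^1(U^{(p)},W)\longrightarrow H^1(U^{(p)},T[p^\infty])$$
has finite cokernel. It remains to show that $R(\phi)$ kills the source.

The representation $W\subset V_pX$ is semisimple, by Faltings's theorem when $X$ is an abelian variety. It remains semisimple under the normal subgroup $U^{(p)}$, and hence under $\mathfrak u_p$. We use two standard results:

- $H^1(U^{(p)},W)=H^1(\mathfrak u_p,W)^{U^{(p)}}$ [La, V.2.4.10];
- a semisimple module without nonzero invariants over a reductive Lie algebra has zero cohomology [HS, Theorem 10].

Since $W^{U^{(p)}}=W^U$, they give
$$H^1(U^{(p)},W)=\operatorname{Hom}(\mathfrak u_p^{\rm ab},W^U).$$
The space $W^U$ is the rational Tate module of $X(F_0)$, so $R(\phi)$ kills it. As $\phi$ acts trivially on $\mathfrak u_p^{\rm ab}$, the claim follows.

**Step 4: conclusion.** Let $0\ne x\in\Lambda$ with $\|x\|<\varepsilon$. By (5), $x\in\Lambda^U$. The sequence
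$$X(F_0)\to\Lambda^U\to H^1(U,T)$$
is exact and equivariant. So $mR(\phi)x$ comes from $X(F_0)$, and it is nonzero by (2). Its norm is bounded below by Step 2, and is at most a fixed multiple of $\|x\|$. Hence $\|x\|$ is bounded below. ∎

## 5. Proofs of Theorems 1–3

The field $K_v$ has only finitely many extensions of each degree. So if $d_v(L)$ is finite, the same holds for the Galois closure of $L/K$. We therefore assume that $L/K$ is Galois.

### Proof of Theorem 1

Over a large enough finite field, the Frobenius of a supersingular abelian variety is multiplication by an integer. It thus suffices to prove the general assertion. After enlarging $K$, we may assume that $A$ has good reduction at $v\mid p$ and that $\pi\in\operatorname{End}_K(A)\otimes\mathbb Q$ lifts Frobenius.

Apply Theorem 4.1 with
$$S=\{v\},\qquad M=L(A[\ell^\infty]:\ell\ne p),\qquad \rho_p=V_pA.$$
The representation $\rho_p$ is semisimple by Faltings's theorem. Condition (i) follows from good reduction.

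For (ii), take the open subgroup of the decomposition group that fixes $L$. On each $V_\ell A$ with $\ell\neq p$, it acts through the closure of the group generated by $\pi$, which commutes with $G_K$. So it is central in $\operatorname{Gal}(M/K)$.

For (iii), put $Y=\mathfrak g_p/\mathfrak j_p$. This is a subquotient of the centralizer $Z$ of $\pi$ in $\operatorname{End}(V_pA)$. Let the residue field of $K_v$ have $p^s$ elements. By the crystalline comparison theorem, $V_pA$ is crystalline at $v$, and the linear Frobenius $\varphi^s$ on $D_{\rm cris}(V_pA)$ is induced by $\pi^{-1}$. Hence $\varphi^s=1$ on $D_{\rm cris}(Z)$. By exactness, $Y$ is crystalline and $\varphi^s=1$ on $D_{\rm cris}(Y)$.

The Lie algebra of inertia lies in the ideal $\mathfrak j_p$, so inertia acts on $Y$ through a finite group. A crystalline representation with finite inertia image is unramified. For an unramified representation, $\varphi^s$ is, after extension of scalars, the inverse of arithmetic Frobenius. So the decomposition group acts trivially on $Y$. ∎

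### Proof of Theorems 2 and 3

For Theorem 2, let $S$ consist of the places specified in the statement, and take $M=L$ and $\rho_p=V_pA$ for $p\mid N$.

For Theorem 3, take $K=\mathbb Q$ and $\rho_p=\bigoplus_{\lambda\mid p}\rho_{f,\lambda}$. This is semisimple because each $\rho_{f,\lambda}$ is irreducible (Ribet). In part 1, let $S$ consist of the primes below the given $\lambda$, and take $M=\mathbb Q$.

In these cases, (i) and (ii) hold because the relevant decomposition groups of $M/K$ are finite.

In part 2 of Theorem 3, take $S=\{p\}$, and let $M$ be cut out by the $\rho_{f,\lambda}$ with $\lambda\nmid p$.

- If $a_p=0$ and $p$ does not divide the level, these representations are unramified at $p$. The square of Frobenius is scalar in each of them by Cayley–Hamilton.
- If $f$ is supercuspidal at $p$, local–global compatibility [Ca] shows that their restrictions to the Weil group all come from one irreducible representation over $\overline{\mathbb Q}$ with finite inertia image. A power of Frobenius is central in its image, hence scalar.

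So (i) and (ii) hold here too.

It remains to show, in every case, that $\mathfrak j_p\supset[\mathfrak g_p,\mathfrak g_p]$. Otherwise there is a nonabelian simple ideal $\mathfrak s\subset\mathfrak g_p$ with $[\mathfrak s,\mathfrak j_p]=0$.

*Products of elliptic curves, and newforms.* Here $\rho_p$ is a sum of two-dimensional representations over finite extensions of $\mathbb Q_p$. Each has two distinct Hodge–Tate weights for every embedding of its coefficient field (Tate, Faltings). The algebra $\mathfrak s$ acts nontrivially on some summand. As $\mathfrak s$ is not solvable, it acts absolutely irreducibly there. By Schur's lemma, $\mathfrak j_p$ acts on that summand by scalars, and so does an open subgroup of inertia. This contradicts the distinctness of the weights.

*Abelian varieties satisfying the Mumford–Tate conjecture.* Here $S$ contains all places above $p$, and $\mathfrak g_p=\mathfrak m\otimes\mathbb Q_p$, where $\mathfrak m$ is the Lie algebra of the Mumford–Tate group. So
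$$\mathfrak s=\mathfrak m_1\otimes_BB_\lambda,$$
where $\mathfrak m_1$ is a $\mathbb Q$-simple ideal of $\mathfrak m$, $B$ is the number field $\operatorname{End}_{\mathfrak m}(\mathfrak m_1)$, and $\lambda\mid p$.

The weight-zero Hodge structure $\mathfrak m_1\subset\operatorname{End}H_1(A(\mathbb C),\mathbb Q)$ is not purely of type $(0,0)$, since $\mathfrak m$ acts nontrivially on it. A projector onto $\mathfrak m_1$ and the elements of $B$ are given by Hodge classes on a power of $A$.

By the theorems of Deligne and of Blasius–Wintenberger [Bl], such classes have de Rham components defined over $\overline{\mathbb Q}$. These components correspond to the étale ones under $p$-adic comparison, for every embedding $\iota:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$.

The de Rham realization of $\mathfrak m_1$ is thus a filtered $B\otimes\overline{\mathbb Q}$-module. Its component at some $\tau:B\to\overline{\mathbb Q}$ has a nonzero Hodge weight. Choose $\iota$ so that $\iota\tau$ induces $\lambda$. Then $\mathfrak s$ has a nonzero Hodge–Tate weight at the place defined by $\iota$. But an open subgroup of inertia acts trivially on $\mathfrak s$, since $[\mathfrak j_p,\mathfrak s]=0$. This is a contradiction.

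So (iii) holds, and Theorem 4.1 applies. ∎

## 6. The explicit bound

We return to multiplicative notation. The following estimate uses a Vandermonde determinant, as in the work of Mignotte–Waldschmidt and of Amoroso on algebraic numbers close to $1$.

**Lemma 6.1.** *Suppose $\gamma\in F^\times$ is not a root of unity, $y\ge10$, and*
$$\frac1\kappa\int_G\log^+|g\gamma-1|_w^{-1}\,dg\ge\frac1y.$$
*Then $h(\gamma)\ge1/(3y^2\log y)$.*

*Proof.* The polynomial $\prod_{0\le i<j<m}(x^{j-i}-1)$ has degree $(m^3-m)/6$ and is divisible by $(x-1)^{m(m-1)/2}$ in $\mathbb Z[x]$. On the unit circle its modulus is $|\det(x^{ij})|$, which is at most $m^{m/2}$ by Hadamard's inequality. It does not vanish at $\gamma$, so the product formula gives
$$\frac{m(m-1)}{2y}\le\frac m2\log m+\frac{m^3-m}6\,h(\gamma).$$
That is,
$$h(\gamma)\ge\frac3{m+1}\Big(\frac1y-\frac{\log m}{m-1}\Big).$$
Take $m=\lceil4y\log y\rceil+1$. Then $m\le y^2$, so $(\log m)/(m-1)\le1/(2y)$. Also $m+1\le\frac92y\log y$. The bound follows. ∎

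### Proof of Theorem 4

Put $F=L(E_{\rm tors})$ and $G=\operatorname{Gal}(F/K)$, and fix $w\mid v$. Let $q=p^2$, and let $\mathcal O$ be the ring of integers of $\mathbb Q_q$.

**Local structure.** We recall the description used in [Ha, §3]. By (a) and (d), the $q$-Frobenius of the reduction is $[\pm p]$. So the formal group of $E$ over $\mathbb Q_q$ is a Lubin–Tate group. Thus $T_pE\simeq\mathcal O$, and $\mathbb Q_q(E[p^\infty])/\mathbb Q_q$ is totally ramified with group $\mathcal O^\times$.

Since $d<p$, wild inertia fixes $M=L(E[\ell^\infty]:\ell\ne p)$. Inside $\operatorname{Gal}(F/M)\subset\mathrm{GL}(T_pE)$, it is therefore equal to $1+p\mathcal O$.

**The normal closures of $1+p^n\mathcal O$.** Write $\operatorname{End}(T_pE)=\mathcal O\oplus\mathcal Os$, where $s$ is the nontrivial automorphism $a\mapsto\bar a$ of $\mathcal O$. Let $\mathcal R=\mathcal O\oplus\mathfrak as$ be the $\mathbb Z_p$-span of the $G$-conjugates of $\mathcal O$.

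Conjugation by $a\in\mathcal O^\times$ multiplies $\mathfrak a$ by $a/\bar a$, and these elements generate $\mathcal O$ as a $\mathbb Z_p$-algebra. So $\mathfrak a$ is an ideal and $\mathcal R$ is a ring.

Put $J_n=1+p^n\mathcal R$ for $n\ge1$. For each $m\ge n$, the conjugates of $1+p^m\mathcal O$ generate $J_m/J_{m+1}\simeq\mathcal R/p\mathcal R$. Hence $J_n$ is the closed normal subgroup of $G$ generated by $1+p^n\mathcal O$.

**Removing roots of unity.** This step follows [Ha]. The scalar $\tau=\sqrt{1+p}\in1+p\mathbb Z_p$ is central in $G$. By the Weil pairing it acts on $\mu_{p^\infty}$ as the $(1+p)$-th power. Put
$$\beta=\tau\alpha/\alpha^{1+p}.$$
By (2), $\beta$ is not a root of unity. Also $h(\beta)\le(p+2)h(\alpha)$.

We claim that if $\sigma\in J_1$ and $\sigma\beta/\beta$ is a root of unity, then $\sigma\beta=\beta$. Put $\xi=\sigma\alpha/\alpha$, so that $\sigma\beta/\beta=\tau\xi/\xi^{1+p}$. By (2), $\xi$ is a root of unity. Some $\sigma^{p^a}$ fixes $\alpha$, and $\sigma$ fixes all roots of unity of order prime to $p$. Hence $\xi\in\mu_{p^\infty}$, which proves the claim.

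Let $n\ge1$ be minimal such that $J_n$ fixes $\beta$.

**Case $n\ge2$.** After replacing $\alpha$ by a conjugate, some $\sigma\in1+p^{n-1}\mathcal O$ moves $\beta$. Then $\gamma=\sigma\beta/\beta$ is not a root of unity, and $h(\gamma)\le2(p+2)h(\alpha)\le3p\,h(\alpha)$.

Let $\varpi$ be the formal parameter of a point of order $p^n$. It is a uniformizer of $\breve k(E[p^n])$, with $\breve k$ as in Lemma 3.2. As $\sigma$ moves that point by a $p$-torsion point,
$$|\sigma\varpi/\varpi-1|\le p^{-\frac1{q-1}+\frac1{(q-1)q^{n-1}}}\le p^{-1/q}.$$
The extension $F^{J_n}\breve k/\breve k(E[p^n])$ has degree prime to $p$. So Lemma 2.4 gives $|\sigma x/x-1|_w\le p^{-1/q}$ for all nonzero $x\in F^{J_n}$.

The $G$-conjugates of $\sigma$ in $J_{n-1}/J_n\simeq\mathcal R/p\mathcal R$ all have the same trace mod $p$, so there are at most $p^3$ of them. Thus $g$ commutes with $\sigma$ modulo $J_n$ on a set of measure at least $p^{-3}$. For such $g$,
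$$|g\gamma-1|_w=|\sigma(g\beta)/g\beta-1|_w\le p^{-1/q}.$$
Lemma 6.1 with $y=\kappa p^5/\log p$ gives
$$h(\alpha)\ge\frac{(\log p)^2}{45\,\kappa^2p^{11}\log(p\kappa)}.$$

**Case $n=1$.** The ramification index of $F^{J_1}$ over $\mathbb Q_p$ at $w$ is at most $d(q-1)<p^3$. If $g\beta$ is a non-unit on a set of measure at least $1/2$, then (1) gives $h(\beta)\ge(\log p)/(4\kappa p^3)$, which is more than enough. So assume that $g\beta$ is a unit on a set of measure at least $1/2$.

Choose a lift of the $q$-Frobenius that fixes $E[p^\infty]$. For some $1\le m\le d$, its $m$-th power $\phi$ fixes $L$. As $\phi$ acts by a scalar on every Tate module, it is central in $G$.

Put $\gamma=\phi\beta/\beta^{q^m}$. It is not a root of unity, and
$$h(\gamma)\le(q^d+1)(p+2)h(\alpha)\le2p^{2d+1}h(\alpha).$$
Whenever $g\beta$ is a unit, $g\gamma$ reduces to $1$, so $|g\gamma-1|_w\le p^{-1/p^3}$. Lemma 6.1 with $y=\kappa p^4/\log p$ gives
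$$h(\alpha)\ge\frac{(\log p)^2}{24\,\kappa^2p^{2d+9}\log(p\kappa)}.$$

Since $d\ge1$, both cases give the stated bound. ∎

## References

- **[AD]** F. Amoroso, R. Dvornicich, *A lower bound for the height in abelian extensions*, J. Number Theory 80 (2000).
- **[ADZ]** F. Amoroso, S. David, U. Zannier, *On fields with Property (B)*, Proc. Amer. Math. Soc. 142 (2014).
- **[AT]** F. Amoroso, L. Terracini, *Bogomolov property and Galois representations* (2024).
- **[AZ]** F. Amoroso, U. Zannier, *A relative Dobrowolski lower bound over abelian extensions*, Ann. Scuola Norm. Sup. Pisa 29 (2000).
- **[Bl]** D. Blasius, *A p-adic property of Hodge classes on abelian varieties*, in Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994).
- **[BL]** S. Bosch, W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991).
- **[BS]** M. Baker, J. Silverman, *A lower bound for the canonical height on abelian varieties over abelian extensions*, Math. Res. Lett. 11 (2004).
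- **[Ca]** H. Carayol, *Sur les représentations ℓ-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. École Norm. Sup. 19 (1986).
- **[CDPT]** A. Conti, I. Del Corso, A. Plessis, L. Terracini, *Small points in radical extensions of number fields*, arXiv:2607.29208.
- **[CPT]** A. Conti, P. Piras, L. Terracini, *The Bogomolov property for p-supercuspidal eigenforms*, arXiv:2605.31403.
- **[CT]** A. Conti, L. Terracini, *Bogomolov property for Galois representations with big local image*, arXiv:2503.14052.
- **[DDMS]** J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge University Press (1999).
- **[Fr]** L. Frey, *Small heights in large non-abelian extensions*, arXiv:1810.09669.
- **[Ha]** P. Habegger, *Small height and infinite nonabelian extensions*, Duke Math. J. 162 (2013).
- **[HS]** G. Hochschild, J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953).
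- **[La]** M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).
- **[Pi]** P. Piras, *Bogomolov property for modular Galois representations with nontrivial nebentypus*, arXiv:2603.13523.
- **[Pl]** A. Plessis, *Bogomolov property of some infinite nonabelian extensions of a totally v-adic field*, arXiv:2103.07270.
- **[Sa]** S. Sahu, *Supersingular primes and Bogomolov property*, arXiv:2504.13498; see also arXiv:1806.06587.
- **[Se]** S. Sen, *Ramification in p-adic Lie extensions*, Invent. Math. 17 (1972).
- **[Te]** L. Terracini, *The Bogomolov property through Galois representations*, arXiv:2606.27203.
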